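# Radiative corrections to the nucleon $g_A$ from its quark-mass dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Current estimates attribute a shift of 1–3% between the measured ratio $g_A/g_V$ and the lattice-QCD axial charge $g_A^{\rm QCD}$ to the electromagnetic pion-mass splitting. We show, to all orders in the chiral expansion, that the isoscalar part of this shift is given by the quark-mass derivative of $g_A^{\rm QCD}$, up to terms that contain no pion-mass insertion. Published lattice data fix this part to $-0.03(9)\%$. We calculate the isotensor part at one loop, with and without the $\Delta(1232)$. It depends on the stable combination $c_3+c_4$ instead of $c_4-c_3$ and amounts to $-0.03(19)\%$. With the published estimate of photon exchange and a dimensional estimate of the remaining short-distance term, we obtain $g_A/(g_A^{\rm QCD}g_V)-1=0.10(44)\%$. This corresponds to a total radiative correction of $2.60(45)\%$ and to $g_A^{\rm QCD}=1.274(6)$.

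## 1. Introduction

Neutron decay determines the ratio of the nucleon axial-vector and vector coupling constants to one part in a thousand, $g_A/g_V=1.2753(13)$ [1]. Lattice quantum chromodynamics (QCD) now gives the isospin-symmetric axial charge to better than one percent, $g_A^{\rm QCD}=1.2674(96)$ [2]. Comparing the two tests the Standard Model for right-handed currents, provided that one knows the radiative correction

$$
\delta_{\rm RC}=\frac{g_A}{g_A^{\rm QCD}g_V}-1 . \tag{1}
$$

The large perturbative logarithms cancel in this ratio, and the $\gamma W$ box diagrams nearly do so [3]. Cirigliano et al. [4] identified another contribution, generated by the pion-mass splitting. They found $\delta_{\rm RC}=(1.4\text{–}2.6)\%$ at next-to-leading order (NLO) in heavy-baryon chiral perturbation theory (HBChPT), with an unknown counterterm set to zero. This counterterm has been expressed through QCD correlation functions [5], which have not yet been computed.

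Tomalak and Yang [6] added the nucleon-state part of these functions. They obtained $3.0(0.7)\%$ with the low-energy constants (LECs) $c_3$ and $c_4$ from $\pi N$ scattering, and $0.8(2.1)\%$ with a lattice value of $2c_4-c_3$. Two later calculations include the $\Delta(1232)$. Gialidi, Mereghetti, and de Vries [7] find $(1.1\text{–}2.0)\%$. Tomalak and Yang [8] find $1.7(0.4)\%$, $2.3(0.4)\%$, or $2.5(0.4)\%$, depending on the LECs. All of these numbers rely on a truncated chiral series for the response of $g_A$ to the pion masses.

In this communication, we replace the dominant part of that series by a quantity known from lattice QCD and calculate the rest at one loop. The closest earlier step is the lattice constraint used in Ref. [6]. It fixes one coefficient of the series, whereas our relation also covers the chiral logarithm and all higher orders. Expanding about the average pion mass is familiar from two-pion-exchange nuclear forces [9], and the convention dependence of the isospin limit is discussed in Ref. [10]. To our knowledge, neither the resulting relation for $g_A$ nor its isotensor term has been given before.

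## 2. Materials and Methods

We work to first order in the electromagnetic coupling $\alpha$ and neglect $m_d-m_u$, as in Refs. [5,7]. The isospin limit is defined by $m_\pi=m_{\pi^0}=135$ MeV and $F_\pi=92.3$ MeV [2]. With $\delta m_\pi^2=m_{\pi^\pm}^2-m_{\pi^0}^2$, we introduce

$$
\kappa=\frac{\delta m_\pi^2}{(4\pi F_\pi)^2}\simeq\frac{\alpha Z_\pi}{2\pi}=0.094\%,\qquad
s=(4\pi F_\pi)^2\,\frac{\partial\ln g_A^{\rm QCD}}{\partial m_\pi^2}. \tag{2}
$$

Here $Z_\pi\simeq0.81$ is the LEC of the pion-mass splitting, and the derivative is taken by varying the common light-quark mass. Our analysis rests on the decomposition

$$
\boxed{\;\delta_{\rm RC}=\kappa\left(\tfrac23\,s+t\right)+R\;} \tag{3}
$$

where $\kappa t$ is the response to the isotensor part of the pion-mass term. In the chiral effective theory, with any set of heavy fields, the remainder $R$ has two properties:

1. It contains no mass insertion on a pion line at any loop order.
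2. The $Z_\pi$ vertex survives in $R$ only as an interaction of four or more pions, which first contributes at three loops.

To derive Eq. (3), let $\delta[V]$ be the first-order relative change of $g_A/g_V$ under a perturbation $V$ of the action. Let $\mathbf m[V]$ collect the shifts of the squared pole masses of the Cartesian pions $\pi_1,\pi_2,\pi_3$. Both are linear in $V$. We need three perturbations.

- $V_{\rm em}$ contains all terms of order $\alpha$, including photon exchange and the quark-mass counterterm that keeps $m_{\pi^0}$ fixed. It has $\delta[V_{\rm em}]=\delta_{\rm RC}$ and $\mathbf m=\delta m_\pi^2\,(1,1,0)$.
- $V_0=\partial\mathcal L/\partial m_\pi^2$ is the quark-mass derivative of the Lagrangian at $\alpha=0$. It has $\mathbf m=(1,1,1)$. Since $g_V=1$ for any common quark mass, $\delta[V_0]=s/(4\pi F_\pi)^2$.
- $V_2=\frac N2(\pi_3^2-\frac13\boldsymbol\pi^2)$ is an isotensor. By the Wigner–Eckart theorem, the constant $N=1+\mathcal O(m_\pi^2)$ can be chosen so that $\mathbf m=(\frac13,\frac13,-\frac23)$. We define $t=(4\pi F_\pi)^2\,\delta[V_2]$.

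Linearity gives Eq. (3) with

$$
R=\delta[V_R],\qquad V_R=V_{\rm em}-\delta m_\pi^2\left(\tfrac23V_0+V_2\right),\qquad \mathbf m[V_R]=0 . \tag{4}
$$

The perturbation $V_R$ modifies a dressed pion propagator $D$ by $D\,\Pi_R\,D$, where $\Pi_R(k^2)$ is the sum of the self-energy graphs that contain $V_R$. The last equality in Eq. (4) states that $\Pi_R(m_\pi^2)=0$ for each pion. The double pole therefore cancels on every pion line, which proves the first property.

For the second property, write the chiral field as $U=\sigma+i\boldsymbol\tau\cdot\boldsymbol\pi/F$ with $\sigma^2+\boldsymbol\pi^2/F^2=1$. The $Z_\pi$ vertex is then exactly $-\frac12\delta m_\pi^2(\pi_1^2+\pi_2^2)$, and the leading term of $V_0$ is $F^2(\sigma-1)$. In $V_R$ they combine to $\delta m_\pi^2$ times

$$
-\frac{\pi_1^2+\pi_2^2}{2}-\frac23F^2(\sigma-1)-\frac12\Big(\pi_3^2-\frac{\boldsymbol\pi^2}{3}\Big)
=\frac{F^2}{3}(1-\sigma)^2=\frac{(\boldsymbol\pi^2)^2}{12F^2}+\dots \tag{5}
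$$

The legs of this vertex can be contracted in three ways. Closing two of them on each other gives a constant self-energy, which is removed by $\Pi_R(m_\pi^2)=0$. A mesonic subgraph that joins the weak current only to this vertex is proportional to the momentum transfer $q^\mu$ and vanishes at $q=0$. Otherwise all four legs end on one connected subgraph, which requires at least three loops. This proves the second property.

Equation (5) is an identity between vertices, so the cancellation holds at every loop momentum. It includes the hard parts of pion loops, which a subtraction scheme moves into counterterms.

We now evaluate $t$ at one loop. Raise the squared mass of a single pion $\pi_b$ by $\delta m_\pi^2$. The matrix element of the axial current with isospin index $a$ then changes by a relative amount $\kappa f_\parallel$ if $b=a$, and $\kappa f_\perp$ if $b\ne a$. The charged current has $a=1,2$. The pion-loop correction $\delta_\pi$ of Refs. [4,6–8], the pion-loop part $s_\pi$ of the slope, and the isotensor term are therefore

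$$
\delta_\pi=\kappa(f_\parallel+f_\perp),\qquad s_\pi=f_\parallel+2f_\perp,\qquad t=\tfrac13(f_\parallel-f_\perp). \tag{6}
$$

Without the $\Delta$, the first two combinations are known through NLO. Let $g$ be the axial coupling in the chiral limit, $m_N$ the nucleon mass, and $L=\ln(\mu^2/m_\pi^2)$. References [4] and [11] give, respectively,

$$
\frac{\delta_\pi}{\kappa}=\frac{1+3g^2}{2}(L-1)-g^2+4\pi m_\pi\Big[c_4-c_3+\frac{6+9g^2}{16m_N}\Big], \tag{7}
$$

$$
\frac{g_A^{\rm QCD}}{g}=1+\frac{4d_{16}m_\pi^2}{g}+\frac{m_\pi^2}{(4\pi F_\pi)^2}\Big\{(1+2g^2)L-g^2+\frac{8\pi m_\pi}{3}\Big[2c_4-c_3+\frac{3(1+g^2)}{4m_N}\Big]\Big\}, \tag{8}
$$

where $d_{16}$ is a renormalized LEC. Differentiating the last term of Eq. (8) gives $s_\pi$. Solving Eq. (6), we find

$$
\begin{aligned}
f_\parallel&=g^2(L-2)+4\pi m_\pi\Big[-c_3+\frac{3g^2}{8m_N}\Big],\\
f_\perp&=\frac{1+g^2}{2}(L-1)+4\pi m_\pi\Big[c_4+\frac{6+3g^2}{16m_N}\Big],
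\end{aligned} \tag{9}
$$

and hence

$$
t=\frac{g^2-1}{6}(L-1)-\frac{g^2}{3}-\frac{4\pi m_\pi}{3}\Big[c_3+c_4+\frac{6-3g^2}{16m_N}\Big]. \tag{10}
$$

For $g=1.27$, the coefficient of the logarithm falls from $2.92$ in Eq. (7) to $0.10$ in Eq. (10). The large LECs $c_3$ and $c_4$ have opposite signs and now enter as a sum.

Appendix A separates the $\Delta$ loops by pion species. With the $N\Delta$ and $\Delta\Delta$ axial couplings $h_A$ and $g_1$, the NLO LECs $b_4$ and $b_5$, and $\Delta=m_\Delta-m_N$, they add

$$
t^\Delta=h_A^2\Big[-\frac{16}{27}J_1+\frac{40}{243}\frac{g_1}{g}J_2\Big]+\frac{8h_A\Delta}{27g}(2b_4+3b_5)J_0 . \tag{11}
$$

The loop functions are

$$
J_0=\ln\frac{2\Delta}{m_\pi}-\beta\theta,\qquad J_1=J_0-\frac{\pi m_\pi}{2\Delta},\qquad J_2=\ln\frac{2\Delta}{m_\pi}-\frac\theta\beta, \tag{12}
$$

with $\beta=\sqrt{1-m_\pi^2/\Delta^2}$ and $\theta=\operatorname{arccosh}(\Delta/m_\pi)$. As in Refs. [7,8], terms that survive for $\Delta\to\infty$ have been subtracted.

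Table 1 evaluates these expressions for $\mu=m_N=939$ MeV, $\Delta=293$ MeV, $h_A=1.40$, $g_1=2.32$ [7], and $b_4=b_5=0$. At this point $J_0=0.216$, $J_1=-0.507$, and $J_2=-0.121$.

**Table 1.** One-loop results for the Born LECs of Ref. [6] and the $\pi N$ fits quoted in Refs. [6,7]. The $c_i$ are in GeV$^{-1}$. Reference [6] keeps only the logarithm in the leading term of Eq. (7), which raises its values of $\delta_\pi$ by $0.43\%$.

| LECs | $c_3$ | $c_4$ | $\delta_\pi$ (%) | $s_\pi$ | $t$ | $\kappa t$ (%) |
|---|---|---|---|---|---|---|
| Born | −1.2 | 0.9 | 1.19 | 19.2 | −0.12 | −0.01 |
| NLO | −3.61 | 2.17 | 1.78 | 27.6 | 0.53 | 0.05 |
| N²LO | −5.39 | 3.62 | 2.29 | 35.5 | 0.71 | 0.07 |
| N³LO | −5.61 | 4.26 | 2.43 | 38.1 | 0.48 | 0.04 |
| NLO, with $\Delta$ | −0.44 | 0.64 | 1.47 | 23.3 | 0.12 | 0.01 |
| N²LO, with $\Delta$ | −2.75 | 1.58 | 1.99 | 30.4 | 0.89 | 0.08 |
| N³LO, with $\Delta$ | −2.04 | 2.07 | 1.95 | 30.8 | 0.21 | 0.02 |

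In every row, the isotensor part is less than 5% of $\delta_\pi$. The percent-level correction in the literature is thus essentially $\frac23\kappa s_\pi$, a one-loop estimate of the quark-mass dependence of $g_A^{\rm QCD}$.

That dependence is known nonperturbatively. In Appendix B, we obtain from the data of Ref. [2]

$$
s=-0.5(1.4),\qquad \tfrac23\kappa s=-0.03(9)\% . \tag{13}
$$

The one-loop values are $s_\pi=19$–$38$, and even the lattice value $2c_4-c_3=0.85$ GeV$^{-1}$ used in Ref. [6] leaves $s_\pi=15.5$. The counterterm and the higher orders therefore cancel the one-loop isoscalar response almost completely. Equation (3) carries this cancellation over to $\delta_{\rm RC}$.

For the uncertainty of $t$, we also vary the subtraction scheme. Restoring the terms subtracted from the leading $\Delta$ loops changes $\delta_\pi$ by $-0.78\%$ and $t$ by $-1.56$ (Appendix A). All evaluations then lie in the range $-1.44\le t\le0.89$. We exclude the mixed lattice and $\pi N$ input of Ref. [6], because it implies $c_3=+7.7$ GeV$^{-1}$, opposite in sign to every entry of Table 1.

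The other inputs change $t$ by the following amounts:

- $0.5$ from the largest fit error on $c_3$, which is $0.84$ GeV$^{-1}$ [7];
- $0.5$ from $b_4$ and $b_5$, for $|b_{4,5}|\le5$ GeV$^{-1}$;
- $0.2$ from recoil in the $\Delta$ loops;
- less than $0.3$ from varying $\mu$ between $0.5$ and $1$ GeV.

We combine these in quadrature and add the result linearly to the half-width of the range:

$$
t=-0.3(2.0),\qquad \kappa t=-0.03(19)\% . \tag{14}
$$

It remains to estimate $R$. Through NLO without the $\Delta$, Ref. [4] has $\delta_{\rm RC}=\delta_\pi+\frac{\alpha}{2\pi}(\hat C_A-\hat C_V)$, where $\hat C_{A,V}$ are counterterms. Equations (3), (6), and (8) then give

$$
R=\frac{\alpha}{2\pi}(\hat C_A-\hat C_V)-\frac{8\,d_{16}}{3g}\,\delta m_\pi^2 . \tag{15}
$$

Each term on the right absorbs the hard parts of isoscalar pion-mass insertions and depends strongly on the scheme. By Eq. (5), these parts cancel in the difference. A dimensional estimate should therefore be applied to $R$, and not to $\hat C_A-\hat C_V$ alone.

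There are two contributions to $R$. The first is photon exchange with the pion-mass shift removed. For it we adopt the value $0.16(30)\%$ of Ref. [8], which is based on the nucleon-state evaluation of Ref. [6].

The second is the effect of changing the quark mass by $\frac23\delta m_\pi^2/m_\pi^2=4.6\%$, about $0.16$ MeV, while the pion mass is held fixed. We gauge it by the full effect of the same change on other hadronic quantities. The nucleon mass moves by $0.29\%$ for $\sigma_{\pi N}=59$ MeV [12], and $F_\pi$ moves by $\frac23\kappa(\bar\ell_4-1)=0.21\%$ for $\bar\ell_4=4.4$ [13]. We thus take

$$
R=0.16(30)(25)\% . \tag{16}
$$

## 3. Results and Discussion

Inserting Eqs. (13), (14), and (16) into Eq. (3), we obtain

$$
\frac{g_A}{g_A^{\rm QCD}g_V}-1=0.10\,(9)_s\,(19)_t\,(39)_R\,\%=0.10(44)\% . \tag{17}
$$

With $g_V=1.02499(13)$ at the scale of the electron mass [6] and the measured $g_A/g_V$, the total correction and the expected lattice result are

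$$
\frac{g_A}{g_A^{\rm QCD}}-1=2.60(45)\%,\qquad g_A^{\rm QCD}=1.274(6). \tag{18}
$$

Reference [6] gives $3.5(2.1)\%$ and $1.265(26)$ with lattice input, or $5.6(0.7)\%$ and $1.240(9)$ without it. Our uncertainty is more than four times smaller than that of the first result, and the tension of the second with lattice QCD is absent.

Equation (18) agrees with $g_A^{\rm QCD}=1.2674(96)$ [2]. The agreement is not built in, because only the logarithmic slope of the lattice data enters Eq. (17). For a right-handed coupling defined by $g_A/g_V=g_A^{\rm QCD}(1+\delta_{\rm RC}-2\,{\rm Re}\,\epsilon_R)$ [4], we find ${\rm Re}\,\epsilon_R=-0.26(44)\%$.

Our central value lies 1.0–2.4 percentage points below the results with an explicit $\Delta$ [7,8]. The quoted errors are similar in size, but ours also covers the choice of LECs and of the subtraction scheme. Across Table 1, the LECs change the conventional result by $1.24\%$ and ours by $0.09\%$. The subtraction in the $\Delta$ loops, which is not part of the errors quoted above for Refs. [7,8], changes the conventional result by $0.78\%$ and ours by $0.15\%$.

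The method can be checked in a case where the answer is known. For the large-$N_c$ couplings $h_A^2=9g^2/8$ and $g_1=9g/5$ [14], the static one-loop graphs with three axial couplings have an ultraviolet-finite sum (Appendix A). Its value is $\delta_\pi=0.16\%$. The conventional prescription, with subtracted $\Delta$ loops and no counterterm at $\mu=m_N$, assigns $0.91\%$ to the same graphs. Equation (3), with the exact slope of these graphs and $t$ taken from that same prescription, gives $0.21\%$. The error is reduced by a factor of about 15.

Data provide a rough check of the isotensor term. By the Wigner–Eckart theorem, $V_2$ shifts the charged and neutral axial couplings by $\kappa t$ and $-2\kappa t$. The Goldberger–Treiman relation then splits the charged and neutral $\pi N$ couplings by $3\kappa t$, up to other isospin-breaking effects expected at a few per mille. The values $f_c^2=0.0769(5)$ and $f_0^2=0.0779(9)$ [15] give $f_c/f_0-1=-0.6(7)\%$ if correlations are neglected. This corresponds to $\kappa t\approx-0.2(3)\%$, in agreement with Eq. (14).

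Equation (3) also predicts the pion-mass dependence of the correction. Since Eq. (15) does not depend on $m_\pi$,

$$
\begin{aligned}
\delta_{\rm RC}(m_\pi')-\delta_{\rm RC}(m_\pi)=\kappa\Big\{&\frac23\big[s(m_\pi')-s(m_\pi)\big]-\frac{g^2-1}{3}\ln\frac{m_\pi'}{m_\pi}\\
&-\frac{4\pi}{3}(m_\pi'-m_\pi)\Big[c_3+c_4+\frac{6-3g^2}{16m_N}\Big]\Big\},
\end{aligned} \tag{19}
$$

up to terms beyond NLO in $t$ and $R$. No unknown counterterm appears. Between 135 and 310 MeV, Eq. (19) gives a change of $0.1(1)\%$, so we expect $\delta_{\rm RC}\approx0.2\%$ at the heavier mass. Equation (7) with the $\pi N$ LECs gives $(2.8\text{–}4.3)\%$ there. A lattice calculation with QED at this mass and with 1% accuracy would distinguish the two.

The decomposition (3) and its two properties hold to all orders, and Eqs. (10) and (11) are one-loop results. The value of $R$ in Eq. (16) is an estimate and not a bound, as is the treatment of the counterterm in all earlier determinations. A correction of 1–2.5% is therefore not rigorously excluded. It would, however, have to come from graphs without pion-mass insertions, at 7 to 15 times the present estimate of those graphs. The quantity that lattice QCD should now determine is the QED correction at fixed average pion mass, $(2m_{\pi^\pm}^2+m_{\pi^0}^2)/3$, which equals $\kappa t+R$.

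## Appendix A. One-loop response to the mass of a single pion

### A.1. Spin and isospin factors

In the static limit, baryons couple to the axial source and to the pion gradient through $w^{ia}=a^{ia}+\nabla^i\pi_a/F_\pi$:

$$
\mathcal L=-\tfrac12X^{ia}w^{ia}+Y^{ia,jb}w^{ia}w^{jb}. \tag{A1}
$$

For the Lagrangian of Ref. [7], the linear couplings are

$$
X^{ia}_{NN}=g\,\sigma^i\tau^a,\qquad X^{ia}_{\Delta N}=2h_A\,S^{i\dagger}T^{a\dagger},\qquad X^{ia}_{\Delta\Delta}=\frac{g_1}{9}\,\Sigma^i\Theta^a . \tag{A2}
$$

Here $\Sigma^i$ and $\Theta^a$ are twice the spin and isospin of the $\Delta$. The transition matrices obey $S^iS^{j\dagger}=\delta^{ij}-\sigma^i\sigma^j/3$, and likewise for $T^a$. The quadratic couplings, to be symmetrized in the two index pairs, are

$$
\begin{aligned}
Y_{NN}^{ia,jb}&=-c_3\,\delta^{ij}\delta^{ab}-\tfrac12c_4\,\epsilon^{ijl}\epsilon^{abc}\sigma^l\tau^c,\\
Y_{\Delta N}^{ia,jb}&=\tfrac12S^{i\dagger}\sigma^j\left(b_4T^{a\dagger}\tau^b+b_5T^{b\dagger}\tau^a\right).
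\end{aligned} \tag{A3}
$$

In time-ordered perturbation theory, a virtual pion $\pi_b$ of energy $\omega$ changes $g_A$ by

$$
\frac{1}{4F_\pi^2}\int\frac{d^3k}{(2\pi)^3\,2\omega}\,\frac{k^2}{3}K_b(\omega)=\frac{1}{48\pi^2F_\pi^2}\int_{m_b}^{\Lambda}d\omega\,(\omega^2-m_b^2)^{3/2}K_b(\omega). \tag{A4}
$$

With $E_N=0$, $E_\Delta=\Delta$, and no sum over $b$, the kernel is defined by

$$
\begin{aligned}
K_b\,\sigma^j\tau^a={}&\sum_{B,B'}\frac{X^{ib}_{NB}X^{ja}_{BB'}X^{ib}_{B'N}}{(\omega+E_B)(\omega+E_{B'})}
-X^{ja}_{NN}\sum_B\frac{X^{ib}_{NB}X^{ib}_{BN}}{(\omega+E_B)^2}\\
&+8\sum_B\frac{X^{ib}_{NB}Y^{ib,ja}_{BN}+{\rm h.c.}}{\omega+E_B}.
\end{aligned} \tag{A5}
$$

The three terms are the vertex correction, the field renormalization, and the contact graphs. The first two involve the following factors.

| Graph | Spin structure | Spin factor | Isospin, $b=a$ | Isospin, $b\neq a$ |
|---|---|---|---|---|
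| $NN$ vertex | $\sigma^i\sigma^j\sigma^i$ | $-1$ | $1$ | $-1$ |
| $N\Delta$ vertex (twice) | $S^iS^{j\dagger}\sigma^i$ | $4/3$ | $2/3$ | $1/3$ |
| $\Delta\Delta$ vertex | $S^i\Sigma^jS^{i\dagger}$ | $10/3$ | $2/3$ | $4/3$ |
| Field renormalization, $N$ | $\sigma^i\sigma^i$ | $3$ | $1$ | $1$ |
| Field renormalization, $\Delta$ | $S^iS^{i\dagger}$ | $2$ | $2/3$ | $2/3$ |

All rows except the third follow from the Pauli algebra. In the third row, the projection theorem gives $10/3$. The entry for $b=a=3$ is $T^3T^{3\dagger}=2/3$, because $T^3$ conserves the third component of isospin. The last entry follows because the sum over $b$ must equal the spin factor.

In the contact graphs, the two ways of assigning the pion give $2\cdot\frac23+\frac43y$ for $b_4$ and $2y+\frac43\cdot\frac23$ for $b_5$. Here $y=\frac23$ for $b=a$ and $y=\frac13$ otherwise. Collecting all terms,

$$
\begin{aligned}
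K_\parallel&=-\frac{4g^3}{\omega^2}-\frac{16gc_3}{\omega}+\frac{64gh_A^2}{9\omega(\omega+\Delta)}+\frac{16h_A^2(5g_1-27g)}{81(\omega+\Delta)^2}+\frac{160h_A(b_4+b_5)}{9(\omega+\Delta)},\\
K_\perp&=-\frac{2g^3}{\omega^2}+\frac{16gc_4}{\omega}+\frac{32gh_A^2}{9\omega(\omega+\Delta)}+\frac{16h_A^2(10g_1-27g)}{81(\omega+\Delta)^2}+\frac{16h_A(8b_4+7b_5)}{9(\omega+\Delta)}.
\end{aligned} \tag{A6}
$$

### A.2. Integrals and comparison with earlier results

Differentiating Eq. (A4) with respect to $m_b^2$ gives

$$
f_b=-\frac{1}{2g}\int_{m_\pi}^\Lambda d\omega\,\sqrt{\omega^2-m_\pi^2}\;K_b(\omega). \tag{A7}
$$

For $\Lambda\to\infty$, the basic integral is

$$
A(\Delta)=\int_{m_\pi}^\Lambda d\omega\,\frac{\sqrt{\omega^2-m_\pi^2}}{\omega+\Delta}=\Lambda-\Delta\Big[\ln\frac{2\Lambda}{m_\pi}-\beta\theta\Big],\qquad A(0)=\Lambda-\frac{\pi m_\pi}{2}. \tag{A8}
$$

The denominators $\omega(\omega+\Delta)$, $(\omega+\Delta)^2$, and $\omega^2$ give $[A(0)-A(\Delta)]/\Delta$, $-A'(\Delta)$, and $\ln(2\Lambda/m_\pi)-1$, respectively. The regulator affects only terms independent of $m_\pi$.

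The axial current also carries a factor $1-\sum_{b\ne a}\pi_b^2/(2F_\pi^2)$, whose tadpole adds $(L-1)/2$ to $f_\perp$. Together with the nucleon terms of Eq. (A6), this independently reproduces the logarithms and the $c_{3,4}$ terms of Eq. (9).

After subtracting the terms that survive for $\Delta\to\infty$, the three integrals containing $\Delta$ in Eq. (A6) become $J_1$, $J_2$, and $-\Delta J_0$. Therefore

$$
\begin{aligned}
f^\Delta_\parallel&=h_A^2\Big[-\frac{32}{9}J_1+\Big(\frac83-\frac{40g_1}{81g}\Big)J_2\Big]+\frac{8h_A\Delta}{9g}(10b_4+10b_5)J_0,\\
f^\Delta_\perp&=h_A^2\Big[-\frac{16}{9}J_1+\Big(\frac83-\frac{80g_1}{81g}\Big)J_2\Big]+\frac{8h_A\Delta}{9g}(8b_4+7b_5)J_0 .
\end{aligned} \tag{A9}
$$

One third of the difference is Eq. (11). The $h_A^2$ part of the sum reproduces Eq. (30) of Ref. [7]. The sum also contains the combination $18b_4+17b_5$ found in Refs. [7,8]. Those papers normalize this term differently from each other, and our coefficient lies between theirs.

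The isospin factors do not depend on the spin or momentum structure of a graph. An $N\Delta$ vertex graph, a $\Delta\Delta$ vertex graph, and a field renormalization therefore contribute to $t$ the fractions $\frac19$, $-\frac19$, and $0$ of their contributions to $\delta_\pi/\kappa$.

In Eqs. (4.8)–(4.10) of Ref. [8], the subtracted parts of these three graphs at $\mu=m_N$ are $-8.41$, $5.63$, and $-5.52$ in units of $\kappa$. Restoring them shifts $\delta_\pi$ by $-0.78\%$ and $t$ by $-1.56$. The same fractions, applied to the subtracted recoil terms in Eqs. (4.23) and (4.24) of that paper, shift $t$ by $-0.17$.

### A.3. Large-$N_c$ couplings

For $h_A^2=9g^2/8$ and $g_1=9g/5$, the terms of Eq. (A6) that are cubic in the axial couplings combine to

$$
K_\parallel=2K_\perp=-4g^3\Big(\frac1\omega-\frac{1}{\omega+\Delta}\Big)^2 . \tag{A10}
$$

Equation (A7) then converges, with

$$
f_\parallel=2f_\perp=2g^2I,\qquad I=\frac{\pi m_\pi}{\Delta}+2\beta\theta-\frac\theta\beta-2=0.362 . \tag{A11}
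$$

The exact values for these graphs are $\delta_\pi/\kappa=3g^2I=1.75$ and $s_\pi=4g^2I=2.33$. The corresponding static $g^2$ and $h_A^2$ terms of Eqs. (9) and (A9) give $\delta_\pi/\kappa=9.68$ and $t=0.72$. Equation (3) yields $\frac23(2.33)+0.72=2.27$. Multiplying by $\kappa$ gives the three numbers quoted in Section 3.

## Appendix B. Quark-mass slope from lattice QCD

We group the ensembles in Table II of Ref. [2] by pion mass and form weighted averages, using $x=m_\pi^2/(4\pi F_\pi)^2$.

| Nominal $m_\pi$ (MeV) | 135 | 220 | 310 | 400 |
|---|---|---|---|---|
| $x$ | 0.01303 | 0.03309 | 0.05954 | 0.0907 |
| $g_A^{\rm QCD}$ | 1.2695(92) | 1.2580(61) | 1.2310(34) | 1.2139(43) |

The first two secant slopes are $D_1=-0.573$ and $D_2=-1.021$. A function $a_0+a_1x+a_2x^p$ through the first three points has the derivative $D_1+\rho\,(D_2-D_1)$ at the physical value $x=0.01355$. Here $\rho=-0.409$ for $p=2$ and $\rho=-0.536$ for $p=3/2$. A term with a fixed coefficient is included by subtracting it from the data and adding back its derivative.

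We convert to $s$ with

$$
s=\big[1-2x(\bar\ell_4-1)\big]\frac{1}{g_A^{\rm QCD}}\frac{dg_A^{\rm QCD}}{dx}=0.715\,\frac{dg_A^{\rm QCD}}{dx}, \tag{B1}
$$

where the bracket accounts for the mass dependence of $F_\pi$. To allow for chiral curvature near the physical point, we use three interpolations. The fixed terms are those of Eq. (8), with the N³LO LECs in the last row.

| Interpolation | $dg_A^{\rm QCD}/dx$ | $s$ |
|---|---|---|
| $p=2$ | −0.39(83) | −0.3(6) |
| $p=3/2$, with fixed $-5.37\,x\ln x$ | 0.28(92) | 0.2(7) |
| $p=2$, with fixed $-5.37\,x\ln x+200\,x^{3/2}$ | −1.72(83) | −1.2(6) |

Equation (13) covers all three results and their errors. The secant between 220 and 400 MeV, $-0.77(13)$, gives $s\approx-0.5$ near 310 MeV, which we use in Eq. (19).

We have not extrapolated these data to the continuum or to infinite volume. The result is insensitive to this omission: tripling the error of $s$ would raise the total uncertainty in Eq. (17) from $0.44\%$ to $0.51\%$.
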